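\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}

\begin{document}

\title{The Bollob\'as--Erd\H{o}s problem on degree sums:\\ Triangles and their books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}

Let $\sigma(n,m)$ be the largest integer such that every graph with $n$ vertices and at least $m>n^2/4$ edges has a triangle with degree sum at least $\sigma(n,m)$. In 1975, Bollob\'as and Erd\H{o}s asked for the value of this function. Edwards [Bull. London Math. Soc. 9 (1977) 203--208] proved that $\sigma(n,m)\geq 6m/n$ for $m\geq n^2/3$. For $n^2/4<m<n^2/3$, Fan [J. Graph Theory 12 (1988) 249--263] showed that $21m/(4n)\leq\sigma(n,m)\leq4\sqrt{3m}-2n+O(1)$.

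We solve the problem on $88\%$ of this interval. If $0.26n^2\leq m\leq n^2/3$, then
$$\sigma(n,m)=4\sqrt{3m}-2n+O(1),$$
and the error term vanishes when $m/3$ is a square. In the same range, this gives a sharp bound on the total size of the three books on the edges of a triangle. We also prove that every graph with more than $n^2/4$ edges has a triangle with degree sum greater than $1.43n$. This improves Fan's bound $1.3125n$, and the constant cannot exceed $1.464$.

\section{Introduction}\label{se1}

All graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighbourhood and $d(v)$ for its degree. The \emph{degree sum} of a triangle $uvw$ is $d(u)+d(v)+d(w)$, and $\sigma(G)$ is the largest degree sum of a triangle in $G$. The \emph{book} on an edge $uv$ consists of all triangles containing $uv$, and its size is $b(uv)=|N(u)\cap N(v)|$. We denote the spectral radius of $G$ by $\rho(G)$ and the $r$-partite Tur\'an graph of order $n$ by $T_{n,r}$.

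By Mantel's theorem, a graph of order $n$ with more than $n^2/4$ edges has a triangle. Edwards (unpublished) and Khad\v{z}iivanov and Nikiforov \cite{KN} proved that it even has a book of size $n/6$; see \cite{BNbooks}. Zhai and Lin \cite{ZL} studied the spectral form of this theorem, and Li, Liu and Ning \cite{LLN} obtained its sharp version. For non-bipartite graphs without a given book, Liu and Miao \cite{LM} determined the maximum spectral radius, and Miao, Liu and van Dam \cite{MLD} studied the maximum number of edges.

These results concern a single book. The three books on the edges of a triangle are controlled by its degree sum. Indeed, a vertex with $k$ neighbours in a triangle $uvw$ is a common neighbour of $\binom{k}{2}\geq k-1$ of its edges, so
\begin{equation}\label{eq:books}
b(uv)+b(uw)+b(vw)\geq d(u)+d(v)+d(w)-n.
\end{equation}
For $m>n^2/4$, let $\sigma(n,m)$ be the minimum of $\sigma(G)$ over all graphs of order $n$ with at least $m$ edges. Bollob\'as and Erd\H{o}s \cite{BE} raised the following problem in 1975, together with its analogue for larger cliques.

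\begin{problem}[\cite{BE}]\label{p1}
What is the value of $\sigma(n,m)$?
\end{problem}

A regular graph has $\sigma(G)=6m/n$. Edwards showed that one cannot do better when $m$ is large.

\begin{theorem}[\cite{Edwards}]\label{th:Edwards}
If $m\geq n^2/3$, then $\sigma(n,m)\geq 6m/n$.
\end{theorem}

After work of Faudree \cite{Faudree}, Bollob\'as and Nikiforov \cite{BNsum} extended Theorem \ref{th:Edwards} to $r$-cliques in all graphs with at least $e(T_{n,r})$ edges. They noted that the answer below this number of edges was essentially unknown, even for triangles.

In that range, irregular graphs do better than regular ones. Erd\H{o}s and Laskar \cite{EL} proved that $\sigma(n,\lfloor n^2/4\rfloor+1)$ lies between $(1+c)n$ and $2(\sqrt3-1)n+O(1)$ for some $c>0$. To our knowledge, the best published lower bounds are those of Fan.

\begin{theorem}[\cite{Fan}]\label{th:Fan}
If $n^2/4<m<n^2/3$, then
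$$\frac{21m}{4n}\leq\sigma(n,m)\leq4\sqrt{3m}-2n+O(1).$$
In particular, $\sigma(n,\lfloor n^2/4\rfloor+1)\geq 21n/16$.
\end{theorem}

Fan also gave a second lower bound, which is stronger for larger $m$ but does not meet the upper bound inside the interval. The case $m=\lfloor n^2/4\rfloor+1$ is Problem 1033 in the database of Erd\H{o}s problems \cite{Bloom}.

Our main result shows that the upper bound in Theorem \ref{th:Fan} is the true value on most of the interval.

\begin{theorem}\label{main}
If $0.26n^2\leq m\leq n^2/3$, then
$$4\sqrt{3m}-2n\leq\sigma(n,m)<4\sqrt{3m}-2n+12.$$
Moreover, $\sigma(n,m)=4\sqrt{3m}-2n$ whenever $m=3j^2$ for an integer $j$.
\end{theorem}

Some restriction on $m$ is necessary, because the formula is false for $m$ very close to $n^2/4$ (see Section \ref{se4}). We do not determine $\sigma(n,m)$ for $n^2/4<m<0.26n^2$, but our second result improves Fan's bounds throughout that range. At $m=\lfloor n^2/4\rfloor+1$, it reduces the gap between the lower and upper bounds from about $0.15n$ to $0.034n$.

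\begin{theorem}\label{main2}
If $G$ is a graph of order $n$ with more than $n^2/4$ edges, then $\sigma(G)>1.43n$.
\end{theorem}

Together with (\ref{eq:books}), these theorems yield the following statement on books.

\begin{corollary}\label{cor}
Let $G$ be a graph with $n$ vertices and $m>n^2/4$ edges. Then $G$ has a triangle whose three books have total size greater than $0.43n$. If $0.26n^2\leq m\leq n^2/3$, then $G$ has a triangle whose three books have total size at least $4\sqrt{3m}-3n$, and this is best possible whenever $m/3$ is a square.
\end{corollary}

Our proof gives each edge a charge that depends only on the degrees of its ends, and then moves the charges to triangles. Averaging over the triangles on an edge is in the spirit of the counting arguments for books in \cite{KN,BNbooks}. The new point is that a negative charge is shared only among triangles that also contain a positive charge. This makes the estimate exact on the extremal graphs, and it reduces the problem to an inequality in a few real variables.

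Section \ref{se2} establishes that inequality. Section \ref{se3} contains the proofs of Theorems \ref{main} and \ref{main2}, and Section \ref{se4} discusses the remaining range.

\section{Preliminaries}\label{se2}

For $0<s\leq1$ and $\omega\geq0$, define
$$M(s,\omega)=\frac{(s-\omega)(s+3\omega)(1+\omega)}{2(\omega+s^2)}.$$
We call a pair $(s,t)$ \emph{admissible} if $0<s\leq1$ and
$$t\geq\frac12,\qquad t\geq\frac{(3+s)^2}{24},\qquad t\geq M(s,\omega)\ \text{ for all }\omega\in[0,s].$$

\begin{lemma}\label{lem1}
The following statements hold.

\smallskip
\noindent (i) If $(s,t)$ is admissible and $0<s'\leq s$, then $(s',t)$ is admissible.

\noindent (ii) The pair $\big(s,(3+s)^2/24\big)$ is admissible for $0.53\leq s\leq1$.

\noindent (iii) The pair $(0.44,\,0.5018)$ is admissible.
\end{lemma}

\begin{proof}
(i) We have
$$M(s,\omega)=\frac{1+\omega}{2}\left(1+\omega\cdot\frac{2s-1-3\omega}{\omega+s^2}\right).$$
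The derivative of the last fraction with respect to $s$ has the sign of $\omega+s(1-s)+3s\omega\geq0$. Hence $M(s,\omega)$ is nondecreasing in $s$, and so is $(3+s)^2/24$.

(ii) Clearly $(3+s)^2/24>1/2$. It remains to show that
$$R=(3+s)^2(\omega+s^2)-12(s-\omega)(s+3\omega)(1+\omega)$$
is nonnegative for $\omega\geq0$. Expanding, we obtain
\begin{align*}
R&=s^2(s^2+6s-3)-(11s^2+18s-9)\omega+12(3-2s)\omega^2+36\omega^3\\
&=\frac49\,\omega(9\omega-5s+2)^2+A-B\omega+C\omega^2,
\end{align*}
where
$$A=s^2(s^2+6s-3),\qquad B=\frac{199s^2+82s-65}{9},\qquad C=4(4s+5).$$
Moreover,
$$81(4AC-B^2)=(1-s)^2\big(5184s^3+8351s^2+2210s-4225\big).$$
The cubic factor is increasing for $s>0$, and it exceeds $63$ at $s=0.53$. Thus $4AC\geq B^2$. Since $C>0$, we get $R\geq0$.

(iii) We have $3.44^2/24<1/2$ and
$$M(s,\omega)-\frac12=\frac{\omega\big(s^2+2s-1-(3-2s)\omega-3\omega^2\big)}{2(\omega+s^2)}.$$
For $s=0.44$, the numerator is at most $\omega(0.0736-2.12\omega)\leq0.0736^2/8.48<0.00064$, and the denominator is at least $0.3872$. Hence $M(0.44,\omega)<0.5017$.
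\end{proof}

Given $t\geq1/2$, for positive numbers $p$ and $q$ we write
$$\psi(p,q)=2-\frac tp-\frac tq.$$
This function is increasing in each variable. Since $1/p+1/q\geq4/(p+q)$,
\begin{equation}\label{eq:heavy}
\psi(p,q)>0\quad\text{implies}\quad p+q>2t\geq1.
\end{equation}
The next lemma is the analytic core of the paper.

\begin{lemma}\label{lem2}
Let $(s,t)$ be admissible. Let $a,b,c,y,z$ be positive numbers such that
$$a\geq b,\qquad \psi(a,b)>0,\qquad a+b+c\leq1+s,\qquad y+z=c,\qquad z\leq1-a.$$
Then
\begin{equation}\label{eq:local}
\frac{\psi(a,b)}{a+b-1}+\frac{\psi(a,c)}{y}+\frac{\psi(b,c)}{z}\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=a+b-1$, which is positive by (\ref{eq:heavy}). By Lemma \ref{lem1}(i), we may assume that $s=\omega+c$.

We keep $\omega$ and $c$ fixed and regard $a$ and $z$ as variables, with $b=1+\omega-a$ and $y=c-z$. We abbreviate $\psi(a,b)$ to $\psi$. As $a$ increases from $(1+\omega)/2$, the value $\psi$ decreases strictly from
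$$\psi_0=2-\frac{4t}{1+\omega}>0$$
and reaches $0$ at some $a_0<1+\omega$. Let $I=[(1+\omega)/2,\,a_0)$. For $a\in I$ and real $z$, define
\begin{align}
\Phi(a,z)&=-yz\,\psi(a,b)-\omega z\,\psi(a,c)-\omega y\,\psi(b,c)\label{eq:Phi1}\\
&=t\left(\omega+\frac{z(y+\omega)}{a}+\frac{y(z+\omega)}{b}\right)-2(yz+\omega y+\omega z).\label{eq:Phi2}
\end{align}
Then (\ref{eq:local}) is equivalent to $\Phi(a,z)\geq0$. Let $\overline z(a)=\min\{c,1-a\}$, and note that the given values satisfy $a\in I$, $a<1$ and $z\leq\overline z(a)$.

\begin{claim}\label{cl1}
$\Phi(a,\overline z(a))\geq0$ for every $a\in I$ with $a<1$.
\end{claim}

\begin{proof}
If $c\leq1-a$, then (\ref{eq:Phi1}) and (\ref{eq:heavy}) give $\Phi(a,c)=-\omega c\,\psi(a,c)\geq0$.

Otherwise take $z=1-a$. Then $y>0$, $b=z+\omega$ and $y+\omega=s-z$. By (\ref{eq:Phi2}) and $4\omega y\leq(y+\omega)^2$,
$$\Phi(a,z)=(y+\omega)\left(\frac ta-2z\right)-2\omega y\geq\frac{y+\omega}{a}\left(t-\frac{(1-z)(s+3z)}{2}\right).$$
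This is nonnegative, because $(3-3z)(s+3z)\leq(3+s)^2/4\leq6t$.
\end{proof}

\begin{claim}\label{cl2}
For $a\in I$, the function $\Phi(a,z)$ is a convex quadratic in $z$, with its minimum at
$$z^*(a)=\frac c2+\frac{\omega t}{2\psi}\left(\frac1b-\frac1a\right).$$
The minimum value is $g(\psi)$, where $g$ is a concave function on $(0,\psi_0]$ with $g(\psi_0)\geq0$.
\end{claim}

\begin{proof}
Write $z=c/2+\eta$ and $y=c/2-\eta$. Using $t/a+t/b=2-\psi$, we find that
$$\Phi(a,z)=\omega(t-c)-\frac{c(c+2\omega)}{4}\,\psi+\psi\eta^2-\omega t\left(\frac1b-\frac1a\right)\eta.$$
This gives the formula for $z^*(a)$. Since $a+b=1+\omega$, we have $t/(ab)=(2-\psi)/(1+\omega)$, and hence
$$t^2\left(\frac1b-\frac1a\right)^2=(2-\psi)^2-\frac{4t^2}{ab}=(2-\psi)(\psi_0-\psi).$$
Therefore the minimum value is
$$g(\psi)=\omega(t-c)-\frac{c(c+2\omega)}{4}\,\psi-\frac{\omega^2}{4}\left(\frac{2\psi_0}{\psi}-2-\psi_0+\psi\right).$$
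This function is concave, as $\psi_0>0$. Finally, substituting $c=s-\omega$ yields
$$g(\psi_0)=\frac{\omega+s^2}{1+\omega}\big(t-M(s,\omega)\big)\geq0.\qedhere$$
\end{proof}

Now return to the given values of $a$ and $z$. If $z^*(a)\geq\overline z(a)$, then $\Phi(a,\cdot)$ is decreasing up to $\overline z(a)$. So Claim \ref{cl1} gives $\Phi(a,z)\geq\Phi(a,\overline z(a))\geq0$.

Suppose that $z^*(a)<\overline z(a)$. The function $z^*-\overline z$ is continuous on $I$ and tends to $+\infty$ at $a_0$. Hence $z^*(a_1)=\overline z(a_1)$ for some $a_1\in(a,a_0)$. Since $z^*(a_1)\geq c/2>0$, we have $a_1<1$. Let $\psi_1$ be the value of $\psi$ at $a_1$. Claims \ref{cl1} and \ref{cl2} show that $g(\psi_1)=\Phi(a_1,\overline z(a_1))\geq0$ and $g(\psi_0)\geq0$. As $\psi_1<\psi\leq\psi_0$ and $g$ is concave, we conclude that $\Phi(a,z)\geq g(\psi)\geq0$.
\end{proof}

\section{Proofs}\label{se3}

We work with vertex weights, which will be needed for Theorem \ref{main2}. A \emph{weighted graph} is a pair $(G,\mu)$, where $\mu$ assigns positive weights with sum $1$ to the vertices of $G$. For $X\subseteq V(G)$, let $\mu(X)$ be the total weight of $X$. Put
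$$d_\mu(v)=\mu(N(v))\qquad\text{and}\qquad D_\mu=\sum_{v\in V(G)}\mu(v)d_\mu(v)=2\sum_{uv\in E(G)}\mu(u)\mu(v).$$
For uniform weights on a graph with $n$ vertices and $m$ edges, $d_\mu(v)=d(v)/n$ and $D_\mu=2m/n^2$.

Both main theorems are consequences of the following result.

\begin{theorem}\label{key}
Let $(s,t)$ be admissible, and let $(G,\mu)$ be a weighted graph with $D_\mu>t$. Then $G$ has a triangle $uvw$ such that
$$d_\mu(u)+d_\mu(v)>1\qquad\text{and}\qquad d_\mu(u)+d_\mu(v)+d_\mu(w)>1+s.$$
\end{theorem}

\begin{proof}
Assume that no such triangle exists. For an edge $uv$, write $\psi(uv)=\psi(d_\mu(u),d_\mu(v))$. Call $uv$ \emph{heavy} if $\psi(uv)>0$, and \emph{light} otherwise. Call a triangle \emph{active} if it has a heavy edge. By (\ref{eq:heavy}) and our assumption, every active triangle $uvw$ satisfies
\begin{equation}\label{eq:assume}
d_\mu(u)+d_\mu(v)+d_\mu(w)\leq1+s.
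\end{equation}

\begin{claim}\label{cl3}
No triangle has three heavy edges.
\end{claim}

\begin{proof}
Suppose that a triangle has three heavy edges, and let $a,b,c$ be its weighted degrees. Adding the three inequalities gives $1/a+1/b+1/c<3/t$. By the inequality of arithmetic and harmonic means,
$$a+b+c>3t\geq\frac{(3+s)^2}{8}\geq1+s,$$
contrary to (\ref{eq:assume}).
\end{proof}

For an edge $uv$, let $Z(uv)$ be the set of vertices $x$ for which $uvx$ is an active triangle. If $uv$ is heavy, then $Z(uv)=N(u)\cap N(v)$, and so
\begin{equation}\label{eq:Zheavy}
\mu(Z(uv))\geq d_\mu(u)+d_\mu(v)-1>0.
\end{equation}
For an active triangle $uvw$, define
$$F(uvw)=\frac{\psi(uv)}{\mu(Z(uv))}+\frac{\psi(uw)}{\mu(Z(uw))}+\frac{\psi(vw)}{\mu(Z(vw))}.$$
The denominators are positive, since each of the three sets contains the third vertex of the triangle.

\begin{claim}\label{cl4}
Some active triangle $uvw$ has $F(uvw)>0$.
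\end{claim}

\begin{proof}
Since $\psi(uv)=(1-t/d_\mu(u))+(1-t/d_\mu(v))$, we have
$$\sum_{uv\in E(G)}\mu(u)\mu(v)\psi(uv)=\sum_{u:\ d_\mu(u)>0}\mu(u)\big(d_\mu(u)-t\big)\geq D_\mu-t>0.$$
By (\ref{eq:Zheavy}), every edge with $Z(uv)=\varnothing$ is light, so the sum remains positive when these edges are omitted. It follows that
$$\sum_{uvw\ \text{active}}\mu(u)\mu(v)\mu(w)F(uvw)=\sum_{uv:\ Z(uv)\neq\varnothing}\mu(u)\mu(v)\psi(uv)>0.\qedhere$$
\end{proof}

Fix a triangle $uvw$ as in Claim \ref{cl4}. Let $a=d_\mu(u)$, $b=d_\mu(v)$ and $c=d_\mu(w)$, where we may assume that $a\geq b\geq c$. Then $\psi(uv)\geq\psi(uw)\geq\psi(vw)$. Hence $uv$ is heavy, and $vw$ is light by Claim \ref{cl3}.

\begin{claim}\label{cl5}
$\mu(Z(vw))\leq1-a$ and $\mu(Z(uw))+\mu(Z(vw))\leq c$.
\end{claim}

\begin{proof}
Let $x\in Z(vw)$. As $vw$ is light, one of the edges $xv$ and $xw$ is heavy. Since $b\geq c$, the edge $xv$ is heavy in either case. If $x$ were adjacent to $u$, then $xu$ would also be heavy, because $a\geq b$. The triangle $uvx$ would then contradict Claim \ref{cl3}.

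Thus $Z(vw)\subseteq N(w)\setminus N(u)$. On the other hand, $Z(uw)\subseteq N(w)\cap N(u)$. Both inequalities follow.
\end{proof}

We now choose positive numbers $y$ and $z$ according to the type of the edge $uw$.

\medskip
\noindent{\bf Case 1.} $uw$ is heavy.

Take $y=a+c-1$ and $z=1-a$. By (\ref{eq:Zheavy}) and Claim \ref{cl5}, we have $\mu(Z(uw))\geq y>0$ and $0<\mu(Z(vw))\leq z$.

\medskip
\noindent{\bf Case 2.} $uw$ is light.

Take $z=\mu(Z(vw))$ and $y=c-z$. By Claim \ref{cl5}, we have $0<z\leq1-a$ and $0<\mu(Z(uw))\leq y$.

\medskip
In both cases $y+z=c$ and $z\leq1-a$. Decreasing the denominator of a positive term, or increasing the denominator of a nonpositive term, cannot decrease $F(uvw)$. Using (\ref{eq:Zheavy}) for the edge $uv$, we obtain
$$0<F(uvw)\leq\frac{\psi(a,b)}{a+b-1}+\frac{\psi(a,c)}{y}+\frac{\psi(b,c)}{z}.$$
Since $a+b+c\leq1+s$ by (\ref{eq:assume}), this contradicts Lemma \ref{lem2}.
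\end{proof}

Next we describe the extremal graphs, which are of the type used in \cite{EL,Fan}. Let $j$ be an integer with $2n/7<j\leq n/3$, so that $0<7j-2n\leq j$. Take a $(7j-2n)$-regular bipartite graph with two parts of size $j$, and join each of its vertices to each vertex of an independent set of size $n-2j$. Denote the resulting graph by $G_{n,j}$. It has
$$j(7j-2n)+2j(n-2j)=3j^2$$
edges. Every triangle of $G_{n,j}$ has one vertex of degree $2j$ and two vertices of degree $5j-n$. Hence
\begin{equation}\label{eq:Gnj}
\sigma(G_{n,j})=12j-2n.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Let $G$ be a graph of order $n$ with at least $m$ edges, and give it uniform weights. Put $s_0=4\sqrt{3m}/n-3$. Then $(3+s_0)^2/24=2m/n^2\leq D_\mu$. Since $0.26n^2\leq m\leq n^2/3$, we have $0.53<s_0\leq1$.

Let $0.53\leq s<s_0$ and $t=(3+s)^2/24$. The pair $(s,t)$ is admissible by Lemma \ref{lem1}(ii), and $D_\mu>t$. Theorem \ref{key} gives $\sigma(G)>(1+s)n$. Letting $s$ tend to $s_0$, we obtain
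$$\sigma(G)\geq(1+s_0)n=4\sqrt{3m}-2n.$$

For the upper bound, let $j=\lceil\sqrt{m/3}\,\rceil$, and note that $j>2n/7$. If $j\leq n/3$, then $G_{n,j}$ has at least $m$ edges, and (\ref{eq:Gnj}) gives $\sigma(n,m)\leq12j-2n$. If $j>n/3$, then $T_{n,3}$ has $\lfloor n^2/3\rfloor\geq m$ edges, and $\sigma(T_{n,3})=2n<12j-2n$. In both cases,
$$\sigma(n,m)\leq12j-2n<4\sqrt{3m}-2n+12.$$
If $m=3j^2$, then $12j-2n=4\sqrt{3m}-2n$, so the lower bound is attained.
\hfill$\Box$

\medskip
For Theorem \ref{main2}, we first lower the weights of the vertices of small degree. This pushes $D_\mu$ away from $1/2$, and the removed weight is recovered in the degree sum at the end.

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Suppose that $e(G)>n^2/4$ and $\sigma(G)\leq1.43n$. Let $W$ be the set of vertices of degree at most $0.45n$.

\begin{claim}\label{cl6}
$|W|>0.02n$.
\end{claim}

\begin{proof}
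Otherwise, the graph $G'=G-W$ has $n'\geq0.98n$ vertices and
$$e(G')>\frac{n^2}{4}-0.45n|W|\geq\frac{(n-|W|)^2}{4}=\frac{n'^2}{4}.$$
By the Cauchy--Schwarz inequality,
$$\sum_{uv\in E(G')}\big(d_{G'}(u)+d_{G'}(v)\big)=\sum_{u\in V(G')}d_{G'}(u)^2\geq\frac{4e(G')^2}{n'}>n'e(G').$$
So some edge $uv$ of $G'$ satisfies $d_{G'}(u)+d_{G'}(v)>n'$. Its ends have a common neighbour $x\notin W$, and $d(u)+d(v)+d(x)>0.98n+0.45n=1.43n$, a contradiction.
\end{proof}

Let $\theta=0.02n/|W|$, so that $0<\theta<1$. Define $p(x)=1-\theta$ for $x\in W$ and $p(x)=1$ for $x\notin W$, and write $p(X)=\sum_{x\in X}p(x)$. Then $p(V(G))=0.98n$, and
$$\sum_{xy\in E(G)}p(x)p(y)\geq e(G)-\theta\sum_{x\in W}d(x)>0.25n^2-0.009n^2=0.241n^2.$$
Thus the weights $\mu=p/(0.98n)$ satisfy $D_\mu>0.482/0.98^2>0.5018$. By Lemma \ref{lem1}(iii) and Theorem \ref{key}, there is a triangle $uvw$ with
\begin{align}
p(N(u))+p(N(v))&>0.98n,\label{eq:two}\\
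p(N(u))+p(N(v))+p(N(w))&>1.44\cdot0.98n=1.4112n.\label{eq:three}
\end{align}

\begin{claim}\label{cl7}
$|N(u)\cap W|+|N(v)\cap W|>|W|$.
\end{claim}

\begin{proof}
Let $X=N(u)\cap N(v)$ and $Y=V(G)\setminus(N(u)\cup N(v))$. By (\ref{eq:two}), we have $d(u)+d(v)>0.98n$. Since $\sigma(G)\leq1.43n$, every vertex of $X$ has degree less than $0.45n$. Hence $X\subseteq W$.

Inequality (\ref{eq:two}) also says that $p(X)>p(Y)$. Therefore
$$(1-\theta)|X|=p(X)>p(Y)\geq(1-\theta)|Y\cap W|.$$
It follows that $|N(u)\cap W|+|N(v)\cap W|=|W|+|X|-|Y\cap W|>|W|$.
\end{proof}

Every vertex $x$ satisfies $d(x)=p(N(x))+\theta|N(x)\cap W|$. Combining (\ref{eq:three}) and Claim \ref{cl7}, we get
$$d(u)+d(v)+d(w)>1.4112n+\theta|W|=1.4312n,$$
which contradicts $\sigma(G)\leq1.43n$.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Both bounds follow from (\ref{eq:books}) and Theorems \ref{main} and \ref{main2}. In $G_{n,j}$, the three books of every triangle have sizes $7j-2n$, $7j-2n$ and $n-2j$. Their sum is $12j-3n$, which equals $4\sqrt{3m}-3n$ for $m=3j^2$.
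\hfill$\Box$

\section{Concluding remarks}\label{se4}

At $m=n^2/4$, the formula of Theorem \ref{main} gives the Erd\H{o}s--Laskar value $2(\sqrt3-1)n>1.4641n$. This value is not optimal. We recall this fact being reported in the online discussion of \cite{Bloom}, with a constant of about $1.4639$, and we claim no novelty for it. For completeness, here is an example that can be checked by hand.

Let $n$ be a multiple of $20000$. Take independent sets $S,P,Q,R_1,R_2$ of sizes
$$0.425n,\qquad0.25n,\qquad0.075n,\qquad0.125n,\qquad0.125n,$$
respectively. Join $S$ completely to $P\cup R_1\cup R_2$, and join $P$ completely to $Q$. Between $S$ and $Q$, place a biregular graph of density $0.428$. Between $R_1$ and $R_2$, place a regular bipartite graph of degree $0.04095n$.

The vertices of $S$, $P$, $Q$ and $R_1\cup R_2$ have degrees $0.5321n$, $0.5n$, $0.4319n$ and $0.46595n$, respectively. Every triangle is of type $SPQ$ or $SR_1R_2$, and both types have degree sum $1.464n$. The number of edges is $0.25001125n^2$. For other large $n$, we add fewer than $20000$ isolated vertices. Together with Theorem \ref{main2}, this shows that
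$$1.43n<\sigma(n,m)\leq1.464n$$
for all large $n$ and $n^2/4<m\leq0.25001n^2$. In particular, the constant $0.26$ in Theorem \ref{main} cannot be replaced by $0.25001$.

\begin{problem}
Determine $\sigma(n,m)$ asymptotically for $n^2/4<m<0.26n^2$. In particular, what is the least $c$ such that $\sigma(n,m)=4\sqrt{3m}-2n+O(1)$ for $cn^2\leq m\leq n^2/3$?
\end{problem}

The corresponding problem for $r$-cliques with $r\geq4$ and $e(T_{n,r-1})<m<e(T_{n,r})$ is not addressed here.

Finally, the book theorem has the same constant $1/6$ under the edge condition and under the spectral condition \cite{LLN}. Degree sums may behave differently. Join an independent set of size $3n/8$ to a bipartite $(n/32)$-regular graph of order $5n/8$. The resulting graph has spectral radius $n/2$, and all of its triangles have degree sum $23n/16=1.4375n$. This suggests the following question.

\begin{problem}
Does every graph $G$ of order $n$ with $\rho(G)>\rho(T_{n,2})$ satisfy $\sigma(G)\geq\big(\frac{23}{16}-o(1)\big)n$?
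\end{problem}

\end{document}
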